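\documentclass[12pt]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{hypothesis}{Hypothesis}
\renewcommand{\thehypothesis}{M\arabic{hypothesis}}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\ee}{\varepsilon}
\newcommand{\be}{\mathbf e}
\newcommand{\cX}{\mathscr X}
\newcommand{\wt}{\widetilde}

\begin{document}
\title[The memory threshold in conditioned local limit theorems]{The sharp memory threshold in conditioned local limit theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

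\begin{abstract}
Let $S_n$ be a walk in $\R^d$ whose increments are stationary functions of an i.i.d.\ sequence, with memory decaying like $m^{-\gamma}$. Let $\tau_x$ be the exit time of $x+S_n$ from a Lipschitz cone with Brownian exponent $p$. Under moment and aperiodicity assumptions, we prove a local limit theorem of order $n^{-p-d/2}$ for the killed walk whenever $\gamma>p+d/2$. It can fail at $\gamma=p+d/2$. For the $n^{-3/2}$ law on the half-line the threshold is therefore $3/2$. For bounded increments, the Brownian tail asymptotics of $\tau_x$ hold as soon as $\gamma>\max(1,p)$, and can fail for $1<\gamma<p$. No spectral gap is used. The results apply to countable Markov chains and to nonuniformly hyperbolic maps, among them the finite horizon Lorentz gas in a wedge and intermittent interval maps, whose critical parameter is $2/5$.
\end{abstract}
\maketitle

\section{Introduction}

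Consider a stationary sequence $(X_n)$ of centred random vectors in $\R^d$, its partial sums $S_n$, and the first time $\tau_x$ at which $x+S_n$ lies outside an open cone $K$. For independent increments and $K=(0,\infty)$, the tail of $\tau_x$ and the law of the surviving walk are classical \cite{Sp,Ig,Bo}. Local versions are due to Caravenna \cite{Ca} and to Vatutin and Wachtel \cite{VW}. Denisov and Wachtel \cite{DW,DW2} treated general cones. Survival up to time $n$ has probability of order $n^{-p/2}$, where $p$ is the degree of the positive harmonic function of $K$. Survival together with a return to a given lattice point has probability of order $n^{-p-d/2}$. Pham, Peign\'e and Son \cite{PPS} recently proved the non-lattice version.

Less is known for dependent increments. Grama, Lauvergnat and Le Page \cite{GLL} proved the $n^{-3/2}$ law for walks driven by a finite Markov chain. Grama, Quint and Xiao proved it for Gibbs measures on subshifts of finite type \cite{GQX1} and for products of random matrices \cite{GQX2}. These theorems concern the half-line, and they rely on a spectral gap, hence on exponential loss of memory. For the Lorentz gas, conditioned local theorems with endpoint at distance of order $\sqrt n$ from the boundary appear in \cite{DN,NT}. Exit times of Markov chains from cones are studied in \cite{DZ}.

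We ask how much memory these laws tolerate. The question is delicate because the events involved are so rare that a small amount of long memory can dominate them. We answer it for stationary functions of an i.i.d.\ sequence, in every dimension. Suppose that the memory coefficient \eqref{theta} is $O(m^{-\gamma})$ and that the increments are bounded, non-lattice and normalised. If $\gamma>\max(1,p)$, Theorem \ref{tail} gives
\begin{equation}\label{intro1}
\lim_{n\to\infty} n^{p/2}\,\PP(\tau_x>n)=\mathrm{const}\cdot V(x).
\end{equation}
If $\gamma>p+d/2$, our main result, Theorem \ref{local}, gives for every box $D\subset K$
\begin{equation}\label{intro2}
\lim_{n\to\infty} n^{p+d/2}\,\PP(x+S_n\in D,\ \tau_x>n)=c_KV(x)\int_DV^*(z)\,dz .
\end{equation}
Both limits hold at all continuity points of $V$, and at all points in the Markov chain case. Unbounded and lattice increments are also covered. By Theorem \ref{sharp}, \eqref{intro2} can fail for $\gamma=p+d/2$, and \eqref{intro1} can fail for $1<\gamma<p$. Thus there is a range of memory exponents in which the exit time has the Brownian tail while the local theorem is false.

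The proof uses neither a transfer operator nor a martingale. We replace the survival indicator by a Lipschitz functional of the path, so that resampling distant innovations changes it by a negligible amount. We then compare the walk with Brownian motion from one scale to the next, with errors that are small relative to the survival probability. This gives \eqref{intro1} for the walk and for its time reversal. Finally, we join the two conditioned pieces by a Fourier bound that retains the product of their survival probabilities. The blocks used in this step have length $n^{1-\ee}$, so the total cost of the memory is only $n^{-\gamma+O(\ee)}$. This is why the threshold is reached.

Several ingredients come from earlier work. The construction of $V$ through successive scales, and the splitting of the path into a forward, a free and a backward piece, follow \cite{DW,DW2}. We reverse a non-lattice walk by shifting its endpoint, as in \cite{GLL,PPS}. Measuring dependence by resampling is due to Wu \cite{Wu}, conditioning on separating blocks of innovations is used in \cite{BLW,Ji}, and the recursion for moments goes back to Ibragimov \cite{Ib}.

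The paper is arranged as follows.
\begin{itemize}
\item Section \ref{results}: hypotheses, theorems and applications.
\item Section \ref{dec}: decoupling and Gaussian approximation.
\item Section \ref{per}: periods and conditional characteristic functions.
\item Sections \ref{ptail}, \ref{plocal} and \ref{pex}: proofs of the theorems.
\item Section \ref{app}: facts on Brownian motion in a cone.
\end{itemize}

The letters $C,c,\kappa$ denote positive constants that may change from line to line, $\kappa$ being a small exponent. Intervals of discrete time consist of integers. We write $\E(Y;E)$ for $\E(Y\one_E)$.

\section{Notations and results}\label{results}

Let $\omega=(\omega_i)_{i\in\Z}$ be i.i.d.\ random variables, called innovations, with values in a standard Borel space. Let $\PP$ be the law of $\omega$ and $(T\omega)_i=\omega_{i+1}$. For a measurable function $f$ of $\omega$ with values in $\R^d$, put
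\[
X_k=f\circ T^k,\qquad S_n=X_1+\dots+X_n,\qquad S_n^*=-(X_0+X_{-1}+\dots+X_{1-n}).
\]
The function $f$ may depend on both the past and the future. For an interval $I$ and two sequences $\omega,\wt\omega$, let
\[
D_I(\omega,\wt\omega)=\sup_{(a,b]\subset I}\Big|\sum_{a<k\le b}\big(X_k(\omega)-X_k(\wt\omega)\big)\Big| .
\]
The \emph{memory coefficient} is
\begin{equation}\label{theta}
\theta(m)=\E\big(1\wedge D_{(0,m]}(\omega,\wt\omega)\big),
\end{equation}
where $\wt\omega$ is obtained from $\omega$ by resampling independently the innovations outside $(-m,2m]$.

\begin{hypothesis}\label{M1}
There are $\gamma>1$ and $q\in(2,\infty]$ with $\gamma(1-2/q)>1$ such that $\theta(m)=O(m^{-\gamma})$, $f\in L^q$ and $\E f=0$.
\end{hypothesis}

The memory is called \emph{exact} if, moreover, $\PP(D_{(0,m]}(\omega,\wt\omega)\ne0)=O(m^{-\gamma})$.

We suppose that $f$ takes its values in a group $G$ which is either $\R^d$ or a lattice of rank $d$. In the lattice case the memory is automatically exact. Put $G^\perp=\{t\in\R^d:t\cdot G\subset2\pi\Z\}$. Fix a $T$-invariant $\sigma$-algebra $\cX$ for which $f$ is measurable. In applications $\cX$ represents the original chain or dynamical system, and aperiodicity is required only there.

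\begin{hypothesis}\label{M2}
For $t\notin G^\perp$, the equation $e^{it\cdot X_1}\,h\circ T=\zeta h$ has no solution with $\zeta$ constant, $h$ measurable for $\cX$, and $|h|=1$.
\end{hypothesis}

\begin{proposition}\label{cov}
Under \ref{M1} and \ref{M2}, the matrix $\Sigma=\lim n^{-1}\E(S_nS_n^{\mathsf T})$ exists and is positive definite.
\end{proposition}

After a linear change of coordinates, we assume $\Sigma=I$. Let $\lambda$ be Lebesgue measure if $G=\R^d$, and counting measure times the covolume if $G$ is a lattice.

\begin{hypothesis}\label{M3}
The set $K\ne\R^d$ is a non-empty open cone. There is a unit vector $\be$ such that $K+v\subset K$ for all $v$ in a neighbourhood of $\be$.
\end{hypothesis}

Equivalently, $K$ is the region above a Lipschitz graph. Convex cones and planar wedges of angle less than $2\pi$ qualify. Let $u$ be a positive harmonic function in $K$ vanishing on $\partial K$, extended by zero outside $K$. It is unique up to a factor, and homogeneous of some degree $p>0$. Set
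\[
c_K=\Big(\int_Ku(y)^2e^{-|y|^2/2}dy\Big)^{-1},\qquad \nu(dy)=c_Ku(y)e^{-|y|^2/2}dy,
\]
and, for $x\in\R^d$, let $\tau_x=\inf\{k\ge1:x+S_k\notin K\}$.

A bounded $\cX$-measurable function $A\ge0$ is an \emph{initial weight} if resampling the innovations of index greater than $m$ changes it by $O(m^{-\gamma})$ in $L^1$. \emph{Terminal weights} are defined in the same way with indices less than $-m$. Weights allow one to prescribe the initial and final states of the system.

\begin{theorem}\label{tail}
Assume \ref{M1}--\ref{M3} and $\gamma(1-p/q)>p$. For every initial weight $A$ there is a locally bounded measurable function $V_A\ge0$ on $\R^d$, non-decreasing in the direction $\be$, such that
\[
V_A(x)=\E(A)u(x)+o(|x|^p)\qquad\text{as }|x|\to\infty
\]
and the following holds. Call $x$ \emph{regular} if $V_A(x+\eta\be)\to V_A(x)$ as $\eta\downarrow0$; if the memory is exact, call every $x$ regular. Then, for regular $x$ and bounded continuous $F$,
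\begin{gather*}
\lim_{n\to\infty}\E\big(A\,u(x+S_n);\tau_x>n\big)=V_A(x),\\
\lim_{n\to\infty}n^{p/2}\,\E\Big(A\,F\Big(\frac{x+S_n}{\sqrt n}\Big);\tau_x>n\Big)=V_A(x)\,\nu(F).
\end{gather*}
\end{theorem}

On each line parallel to $\be$, all but countably many points are regular. The hypotheses are invariant under time reversal (see Lemma \ref{cut}). So the theorem also attaches a function $V_B^*$ to the walk $S^*$ and to each terminal weight $B$. Here is the main result.

\begin{theorem}\label{local}
Assume \ref{M1}--\ref{M3}, $\gamma(1-p/q)>p$ and
\[
\gamma>p+d/2 .
\]
Let $A$ be an initial weight, $B$ a terminal weight and $x$ a regular point. For every continuous compactly supported function $\varphi$ on $\R^d$,
\begin{multline*}
\lim_{n\to\infty}n^{p+d/2}\,\E\big(A\cdot(B\circ T^n)\,\varphi(x+S_n);\tau_x\ge n\big)\\
=c_KV_A(x)\int_G\varphi(x+g)V_B^*(x+g)\,\lambda(dg).
\end{multline*}
The same holds with $\tau_x>n$, the integral being restricted to $x+g\in K$.
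\end{theorem}

For bounded $f$, the only condition on the exponents is $\gamma>p+d/2$. If $\theta$ decays faster than every power, the only condition is $q>\max(2,p)$. This is the moment assumption made in \cite{DW,PPS} for independent increments, except that we do not reach the endpoint $q=p>2$.

\begin{corollary}\label{exit}
Let $d=1$, $K=(0,\infty)$ and $u(x)=x^+$. Assume \ref{M1} and \ref{M2} with $f$ bounded and $\gamma>3/2$. Then, for regular $x$,
\[
\lim_{n\to\infty}n^{3/2}\,\E(A;\tau_x=n)=V_A(x)/\sqrt{2\pi}.
\]
\end{corollary}

The thresholds cannot be lowered in any cone.

\begin{theorem}\label{sharp}
Let $K$ satisfy \ref{M3} and let $\gamma>1$. Each of the following occurs for some bounded $f$ satisfying \ref{M1} and \ref{M2}, with $G=\R^d$, $\Sigma=I$ and exact memory.
\begin{enumerate}
\item $\PP(S_n=0,\tau_x>n)\ge cn^{-\gamma}$ for all $x\in K$ and $n\ge1$. Hence, if $\gamma\le p+d/2$, the conclusion of Theorem \ref{local} fails at every $x\in K$.
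\item $\PP(\tau_x>n)\ge cn^{-\gamma/2}$ for all $n\geq 1$, when $x$ is a large multiple of $\be$. Hence, if $\gamma<p$, the conclusion of Theorem \ref{tail} fails.
\end{enumerate}
\end{theorem}

The last theorem verifies the memory condition for two classes of models.

\begin{theorem}\label{models}
\begin{enumerate}
\item Let $(\xi_k)$ be a stationary, irreducible and aperiodic Markov chain on a countable set. Suppose that the return time to some state has a moment of order $\gamma+1$, where $\gamma>1$. Then every sequence $X_k=F(\xi_k)$ has a representation with exact memory $O(m^{-\gamma})$. Bounded non-negative functions of $\xi_0$ are initial and terminal weights.
\item Consider a nonuniformly expanding or hyperbolic map in the sense of Young \cite{Y1,Y2}, as formulated in \cite{CDKM1,CDKM2}. Suppose that its return times have greatest common divisor $1$ and tail $O(n^{-\gamma_0-1})$, and let $1<\gamma<\gamma_0$. Then the Birkhoff sums of an observable which is H\"older, or bounded and constant on the cells of the tower, have a representation with $\theta(m)=O(m^{-\gamma})$. Non-negative H\"older functions are initial and terminal weights.
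\end{enumerate}
\end{theorem}

In these models we take for $\cX$ the $\sigma$-algebra of the two-sided trajectory, so that \ref{M2} is the usual aperiodicity condition. We mention three consequences.

\emph{Finite chains.} The non-lattice hypothesis of \cite{GLL} implies \ref{M2}, by Lemma 4.1 of that paper. We recover its $n^{-3/2}$ limits at every starting point.

\emph{The Lorentz gas.} The planar periodic Lorentz gas with finite horizon has an aperiodic tower with exponential tails. Its cell-change function is centred, aperiodic and constant on the cells of the tower \cite{Y1,SV}. Let $S_n$ be the cell reached after $n$ collisions, and let $K$ be a wedge of angle $\alpha<2\pi$ in normalised coordinates. Then $p=\pi/\alpha$, and for all cells $x,z\in K$,
\[
n^{\frac{\pi}{2\alpha}}\PP(\tau_x>n)\to\nu(K)V_1(x),\qquad
n^{1+\frac\pi\alpha}\PP(x+S_n=z,\tau_x>n)\to c_K\lambda(\{0\})V_1(x)V_1^*(z).
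\]

\emph{Intermittent maps.} The map of \cite{LSV} with parameter $\alpha\in(0,1/2)$ has $\gamma_0=1/\alpha-1$. So for $\alpha<2/5$ the $n^{-3/2}$ law holds for every centred aperiodic real H\"older observable. On the other hand, the points that stay near the neutral fixed point for $n$ steps have measure of order $n^{1-1/\alpha}$. So for $\alpha\ge2/5$ the law fails for every non-lattice observable vanishing near that point, as in Theorem \ref{sharp}(1).

\section{Decoupling and Gaussian approximation}\label{dec}

In this section we assume only \ref{M1}, with no normalisation. All conditions on $q$ are open, so from now on we take $q<\infty$.

A \emph{version} is a random sequence with law $\PP$. To \emph{cut} $\omega$ at given times is to split $\Z$ at these times into intervals $J_1,J_2,\dots$, and to form sequences $\omega^{(i)}$ equal to $\omega$ on $J_i$ and made of fresh innovations elsewhere. The $\omega^{(i)}$ are independent versions.

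\begin{lemma}\label{cut}
Let $\omega,\wt\omega$ be versions, with any joint law, which agree on the $m$-neighbourhood of a finite or infinite interval $I$. Then $\E(1\wedge D_I(\omega,\wt\omega))\le Cm^{-\gamma}$. If the memory is exact, then $\PP(D_I(\omega,\wt\omega)\neq0)\le Cm^{-\gamma}$.
\end{lemma}

\begin{proof}
Suppose that the versions agree on $(a-k,a+2k]$. Comparing both with one sequence resampled outside this interval gives $\E(1\wedge D_{(a,a+k]})\le2\theta(k)$.

We may assume $m\ge4$. Let $J$ be the $m$-neighbourhood of $I$. The points of $I$ whose distance to $\Z\setminus J$ lies in $(2^jm,2^{j+1}m]$ are covered by a bounded number of such blocks, with $k=\lceil2^{j-2}m\rceil$. Sum over $j\ge0$. The exact case is identical.
\end{proof}

Write $M_n=\max_{k\le n}|S_k|$.

\begin{lemma}\label{mom}
Let $2<r<q$ and $\gamma(1/r-1/q)>1/2$. Then $\|M_n\|_r\le C\sqrt n$. Moreover, for all $N,\ell\geq 1$, the walk can be coupled with a concatenation $\bar S$ of $N$ independent copies of $(S_k)_{k\le\ell}$ so that
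\begin{equation}\label{concat}
\Big\|\max_{k\le N\ell}|S_k-\bar S_k|\Big\|_r\le CN\ell^{1/2-\kappa}.
\end{equation}
\end{lemma}

\begin{proof}
Cut at $\ell,2\ell,\dots,(N-1)\ell$, and let $\bar S$ use the increments of $\omega^{(j)}$ on the $j$th block. Remove $m=\lceil\ell^{1-\ee}\rceil$ steps from each end of a block. On what remains, the discrepancy $D$ satisfies $\|D\|_q\le C\ell$ and $\E(1\wedge D)\le Cm^{-\gamma}$. By H\"older's inequality, $\|D\|_r\le C\ell m^{-\gamma(1/r-1/q)}\le C\ell^{1/2-\kappa}$ if $\ee$ is small. The removed steps contribute at most $C\|M_m\|_r$. This proves \eqref{concat} with an extra factor $1+\max_{k\le\ell}\|M_k\|_r/\sqrt k$, which we now bound.

The inequalities of Doob and Rosenthal give
\[
\Big\|\max_{k\le N\ell}|\bar S_k|\Big\|_r\le C_r\big(\sqrt N\,\|S_\ell\|_2+N^{1/r}\|M_\ell\|_r\big).
\]
Fix $N$ with $C_rN^{1/r-1/2}\le1/4$. Put $v_j=N^{-j/2}\|S_{N^j}\|_2$ and $w_j=\max_{i\le j}N^{-i/2}\|M_{N^i}\|_r$. Since $\|\bar S_{N\ell}\|_2=\sqrt N\|S_\ell\|_2$, there is a summable sequence $(\ee_j)$ such that
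\[
v_{j+1}\le v_j+\ee_j(1+w_j),\qquad w_{j+1}\le\max\big(w_j,\ C_rv_j+w_j/4+\ee_j(1+w_j)\big).
\]
The second inequality gives $w_j\le C(1+\max_{i\le j}v_i)$. The first then shows that $(v_j)$ is bounded. Hence so is $(w_j)$, and we conclude by monotonicity of $M_n$.
\end{proof}

By \ref{M1}, every $r>2$ close enough to $2$ is allowed in this lemma.

\begin{lemma}\label{gauss}
The limit $\Sigma$ exists. For each $n$, the walk can be coupled with a standard Brownian motion $\beta$ so that
\[
\E\sup_{t\le1}\big|n^{-1/2}S_{\lfloor nt\rfloor}-\Sigma^{1/2}\beta_t\big|\le Cn^{-\kappa}.
\]
\end{lemma}

\begin{proof}
Take $r\le3$ in Lemma \ref{mom}, and let $\Sigma_\ell=\ell^{-1}\E(S_\ell S_\ell^{\mathsf T})$. By \eqref{concat}, $|\Sigma_{N\ell}-\Sigma_\ell|\le C\sqrt N\ell^{-\kappa}$. So $\Sigma_{2^j\ell}$ converges as $j\to\infty$, and its limit is unchanged if $\ell$ is replaced by a multiple. This common limit $\Sigma$ satisfies $|\Sigma_\ell-\Sigma|\le C\ell^{-\kappa}$.

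Let $N$ be the integer part of a small power of $n$, and let $\ell=\lfloor n/N\rfloor$. The last $n-N\ell<N$ steps are negligible. Mollify a $1$-Lipschitz test function at scale $\delta$ and apply Lindeberg's replacement method to the $N$ blocks. This bounds the Wasserstein distance between $\bar S_{N\ell}/\sqrt{N\ell}$ and $\mathcal N(0,\Sigma_\ell)$ by $C(\delta+\delta^{1-r}N^{1-r/2})$. Optimising in $\delta$ and using \eqref{concat}, we find that $S_n/\sqrt n$ is within Wasserstein distance $Cn^{-\kappa_1}$ of $\mathcal N(0,\Sigma)$, for some $\kappa_1>0$.

Use \eqref{concat} once more, and couple each block sum of $\bar S$ optimally with the corresponding Brownian increment. After division by $\sqrt n$, the expected uniform error is at most $C(\sqrt N\ell^{-\kappa}+\sqrt N\ell^{-\kappa_1}+N^{1/r-1/2})$. The last term bounds the oscillations inside the blocks. Take for $N$ a sufficiently small power of $n$.
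\end{proof}

\section{Periods and characteristic functions}\label{per}

We now assume \ref{M1} and \ref{M2}. Let $\omega'$ be a version independent of $\omega$. For a finite interval $J$, let $\omega^J$ equal $\omega'$ on $J$ and $\omega$ elsewhere. By Lemma \ref{cut}, the series
\[
\Delta_J=\sum_{k\in\Z}\big(X_k(\omega)-X_k(\omega^J)\big)
\]
converges in probability. Put $\Delta=\Delta_{\{0\}}$ and
\[
\Gamma=\{t\in\R^d:\ t\cdot\Delta\in2\pi\Z\ \text{almost surely}\}.
\]
This is a closed group containing $G^\perp$. Resampling one coordinate at a time shows that $t\cdot\Delta_J\in2\pi\Z$ for all $t\in\Gamma$ and all $J$. The group $\Gamma$ may be larger than $G^\perp$. The next lemma will show that the extra periods contribute nothing.

\begin{lemma}\label{period}
For $t\in\Gamma$ there are a function $h$ and a constant $\zeta$, both of modulus one, such that
\[
e^{it\cdot S_n}=\zeta^n\,h\cdot(\bar h\circ T^n).
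\]
Resampling the innovations of index greater than $m$, or those of index less than $-m$, changes $h$ by $O(m^{-\gamma})$ in $L^1$. If $t\notin G^\perp$, then $\E(h\mid\cX)=0$.
\end{lemma}

\begin{proof}
Let $\omega^{[j]}$ equal $\omega'$ on $(-\infty,j]$ and $\omega$ on $(j,\infty)$. By Lemma \ref{cut}, the series
\[
H(\omega,\omega')=\sum_{k\ge1}\big(X_k(\omega)-X_k(\omega^{[0]})\big)+\sum_{k\le0}\big(X_k(\omega')-X_k(\omega^{[0]})\big)
\]
converge in probability. We have
\[
H-H\circ(T\times T)=X_1(\omega)-X_1(\omega')+\sum_{k\in\Z}\big(X_k(\omega^{[1]})-X_k(\omega^{[0]})\big),
\]
and the last sum has the law of $\Delta$. Hence $U=e^{it\cdot H}$ satisfies
\[
U(\omega,\omega')=e^{it\cdot X_1(\omega)}e^{-it\cdot X_1(\omega')}U(T\omega,T\omega').
\]
So the non-zero compact operator $\mathcal K$ with kernel $U$ commutes with the unitary operator $g\mapsto e^{it\cdot X_1}g\circ T$ of $L^2(\PP)$. The latter preserves a finite-dimensional eigenspace of $\mathcal K^*\mathcal K$, and thus has an eigenvector: $e^{it\cdot X_1}h\circ T=\zeta h$. By ergodicity we may take $|h|=1$. The function $U(\omega,\omega')\bar h(\omega)h(\omega')$ is invariant under the ergodic map $T\times T$. Therefore
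\begin{equation}\label{factor}
e^{it\cdot H(\omega,\omega')}=\mathrm{const}\cdot h(\omega)\bar h(\omega').
\end{equation}

Resample $\omega$ beyond $m$. By Lemma \ref{cut}, the part of $H$ with $k>m/2$ has size $O(m^{-\gamma})$, measured by $\E(1\wedge|\cdot|)$, both before and after resampling. By the same lemma, the rest of $H$ changes by $O(m^{-\gamma})$. Resampling $\omega$ before $-m$ affects only the terms $X_k(\omega)$ with $k\ge1$, and Lemma \ref{cut} applies again. In view of \eqref{factor}, this proves the second assertion.

Finally, $\E(h\mid\cX)$ solves the same eigenvalue equation as $h$, so its modulus is constant. If $t\notin G^\perp$, this constant is zero by \ref{M2}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{cov}]
Let $v$ be a unit vector, and suppose that $v\cdot\Delta=0$ almost surely. For small $s\ne0$ we then have $sv\in\Gamma\setminus G^\perp$. Lemma \ref{period} and \eqref{factor} give $\E e^{isv\cdot H}=0$, which is absurd as $s\to0$. So $v\cdot\Delta$ is not almost surely zero. In particular $\Gamma$ contains no line, and is \emph{discrete}.

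The series $\Delta$ converges in $L^1$. Indeed, on a dyadic block at distance $2^j$ from the origin, the discrepancy satisfies
\[
\E D\le\E(1\wedge D)+\|D\|_2\,\PP(D>1)^{1/2}\le C2^{j(1-\gamma)/2}.
\]
Choose $L$ so that $\E(v\cdot\Delta\mid\omega_{-L},\dots,\omega_L,\omega'_0)$ has $L^1$ norm $2c>0$. Put $g_j=\E(v\cdot S_n\mid\omega_{j-L},\dots,\omega_{j+L})$. If $j$ and $n-j$ are large, then $\E|g_j(\omega)-g_j(\omega^{\{j\}})|\ge c$, whence $\E g_j^2\ge c^2/4$. For disjoint windows, the $g_j$ are projections of $v\cdot S_n$ on mutually orthogonal subspaces. Bessel's inequality gives $\liminf n^{-1}\E(v\cdot S_n)^2>0$.
\end{proof}

From now on $\Sigma=I$. Define
\[
\psi_m(t)=\E\big|\E\big(e^{it\cdot S_{5m}}\mid\omega_i,\ i\notin(2m,3m]\big)\big| .
\]

\begin{lemma}\label{char}
For $t$ in a fixed compact set and $m$ large,
\[
\psi_m(t)\le1-c\min\big(1,m\operatorname{dist}(t,\Gamma)^2\big)+Cm^{-\gamma}.
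\]
\end{lemma}

\begin{proof}
Let $J\subset(2m,3m]$ have length $\ell$. Condition on the innovations outside $J$. Jensen's inequality and Lemma \ref{cut} give
\[
\psi_m(t)^2\le\E\cos\big(t\cdot(S_{5m}(\omega)-S_{5m}(\omega^J))\big)\le\E\cos(t\cdot\Delta_J)+Cm^{-\gamma}.
\]
The last expectation is $\Gamma$-periodic in $t$, so in estimating it we may suppose $|t|=\operatorname{dist}(t,\Gamma)$.

As $\ell\to\infty$, $\Delta_J/\sqrt\ell$ converges in law to $\mathcal N(0,2I)$. To see this, discard the terms within distance $\sqrt\ell$ of the ends of $J$, by Lemma \ref{mom}. By Lemma \ref{cut}, discard the other terms outside $J$ and replace $\omega^J$ by $\omega'$ inside $J$. Then apply Lemma \ref{gauss}. Consequently there is an integer $\ell_0$ such that $\PP(\sqrt\ell\le|v\cdot\Delta_J|\le2\sqrt\ell)\ge c$ for all $\ell\ge\ell_0$ and all unit vectors $v$.

If $0<|t|^2\le1/\ell_0$, take $\ell=\min(m,\lfloor|t|^{-2}\rfloor)$. Then $1-\E\cos(t\cdot\Delta_J)\ge c\ell|t|^2$. For the remaining $t\neq 0$ take $\ell=1$, and use that $\E\cos(t\cdot\Delta)$ is continuous and less than $1$ outside $\Gamma$. Conclude with $\psi_m\le(1+\psi_m^2)/2$.
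\end{proof}

\section{Proof of Theorem \ref{tail}}\label{ptail}

\subsection{Soft killing}
The hypotheses allow us to choose $s>p$, $r\in(\max(2,s),q)$ and $\ee>0$ such that
\[
\gamma(1/r-1/q)>1/2,\qquad(1-\ee)\gamma(1-s/q)>(s+p)/2 .
\]
Put $m=\lfloor n^{1-\ee}\rfloor$. Then $m^{-\gamma}\le Cn^{-p/2-\kappa}$. More generally, H\"older's inequality gives
\begin{equation}\label{abs}
\E(\Theta^sU)\le Cn^{-p/2-\kappa}\quad\text{if }\Theta\ge0,\ \|\Theta\|_q\le C\sqrt n,\ 0\le U\le1,\ \E U\le Cm^{-\gamma}.
\end{equation}

Let $\rho(z)=\sup\{t:z-t\be\in K\}$. By \ref{M3}, this function is finite, homogeneous of degree one, and Lipschitz with some constant $C_\rho$. Moreover $K=\{\rho>0\}$ and $\rho(z+t\be)=\rho(z)+t$.

A \emph{cut-off} is a non-decreasing Lipschitz function $\chi$ equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. If the memory is exact, we also allow $\chi=\one_{(0,\infty)}$. Assume $A\le1$, fix a cut-off, and put
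\[
Z_k=x+S_k,\qquad W_n=A\,\chi\Big(\min_{1\le k\le n}\rho(Z_k)\Big).
\]
The sequence $W_n$ is non-increasing. By Lemma \ref{cut}, if two versions agree on $(-\infty,k+j]$, then
\begin{equation}\label{Wcut}
\E|W_k(\omega)-W_k(\wt\omega)|\le Cj^{-\gamma}.
\end{equation}
We study
\[
\pi_n=\E W_n,\qquad a_n=\E\big(W_nu(Z_n)\big),\qquad\Pi_n=1+\max_{1\le k\le n}k^{p/2}\pi_k .
\]
In this section constants may depend on $A$ and $\chi$, but not on $x$.

\begin{lemma}\label{cmom}
For $L\ge1$ and $n\ge|x|^2$,
\[
\E\Big(W_n\Big(1+\max_{k\le Ln}\frac{|Z_k|}{\sqrt n}\Big)^s\Big)\le C_L\Pi_nn^{-p/2}.
\]
\end{lemma}

\begin{proof}
Let $\ell\in[4,Ln]$ be a power of $2$. Put $O_\ell=\max_{\ell\le j\le2\ell}|S_j-S_\ell|$ and $k=\min(n,\ell/2)$, and cut at $3\ell/4$. Then
\[
W_nO_\ell^s\le W_kO_\ell^s\le W_k(\omega^{(1)})\big(1+O_\ell(\omega^{(2)})\big)^s+O_\ell^sU,
\]
where $U$ is the maximum of $|W_k(\omega)-W_k(\omega^{(1)})|$ and $\one\{D_{(\ell,2\ell]}(\omega,\omega^{(2)})>1\}$. We have $\E U\le C\ell^{-\gamma}$. By independence, Lemma \ref{mom}, and \eqref{abs} at scale $\ell$,
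\[
\E(W_nO_\ell^s)\le C\pi_k\ell^{s/2}+C\ell^{(s-p)/2}\le C_L\Pi_n\ell^{(s-p)/2}.
\]
Sum over $\ell$, using Minkowski's inequality if $s\ge1$ and subadditivity if $s<1$. As $s>p$, the largest scale dominates. The first four steps contribute $O(1)$, and $|x|^s\pi_n\le\Pi_nn^{(s-p)/2}$.
\end{proof}

\subsection{From one scale to the next}
Let $P_tF(z)=\E(F(z+\beta_t);\min_{v\le t}\rho(z+\beta_v)>0)$ be the semigroup of Brownian motion killed outside $K$. Let $a$ be the exponent of Lemma \ref{BM}.

\begin{lemma}\label{step}
Suppose that $|F(z)|\le(1+|z|)^p$ and $|F(z)-F(z')|\le|z-z'|^a(1+|z|+|z'|)^p$. For $n\ge|x|^2$ and $2n\le N\le Ln$,
\[
\big|\E\big(W_NF(Z_N/\sqrt n)\big)-\E\big(W_nP_{N/n-1}F(Z_n/\sqrt n)\big)\big|\le C_L\Pi_nn^{-p/2-\kappa}.
\]
\end{lemma}

\begin{proof}
We may suppose $n$ large, and we let constants depend on $L$. Put $t=N/n-1$ and cut at $n+m$. By Lemma \ref{gauss}, couple the increments of $\omega^{(2)}$ after time $n$ with a Brownian motion $\beta$, keeping $(\omega^{(2)},\beta)$ independent of $\omega^{(1)}$. Set
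\[
W'=W_n(\omega^{(1)}),\qquad Y_v=Z_n(\omega^{(1)})/\sqrt n+\beta_v,\qquad\mu=\min_{v\le t}\rho(Y_v).
\]
The second expectation in the statement equals $\E(W'F(Y_t);\mu>0)$. We have
\[
R:=\sup_{v\le t}\big|Z_{n+\lfloor nv\rfloor}/\sqrt n-Y_v\big|\le O+\Xi+D/\sqrt n,
\]
where
\[
O=\max_{k\le2m}|S_{n+k}-S_n|/\sqrt n,\qquad D=D_{(0,n]}(\omega,\omega^{(1)})+D_{(n+2m,N]}(\omega,\omega^{(2)}),
\]
and $\Xi$ is the sum of $O(\omega^{(2)})$ and the Brownian coupling error. Thus $\Xi$ is independent of $\omega^{(1)}$, and $\E O+\E\Xi\le Cn^{-\kappa_0}$ for some $\kappa_0\in(0,1/2)$. Put $\delta=n^{-\kappa_0/2}$ and
\[
E=\{R>\delta\}\cup\{|\mu|\le(C_\rho+1)\delta\}.
\]

\emph{Bound on $\E(W';E)$.} We have $\PP(D>1)\le Cm^{-\gamma}$ and $\E(W';\Xi>\delta/3)\le C\pi_n\delta$. By Lemma \ref{BM}(4), $\E(W';|\mu|\le(C_\rho+1)\delta)\le C\pi_n\delta^a$. The variable $O$ is not independent of $W'$. To handle it, use \eqref{Wcut}, monotonicity, and a new cut at $\lfloor3n/4\rfloor$:
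\[
\E(W';O>\delta/3)\le\E(W_{\lfloor n/2\rfloor};O>\delta/3)+Cm^{-\gamma}\le\pi_{\lfloor n/2\rfloor}\PP(O>\delta/4)+Cm^{-\gamma}.
\]
Altogether,
\begin{equation}\label{bad}
\E(W';E)\le C\Pi_nn^{-p/2-\kappa}.
\end{equation}

\emph{The comparison.} Outside $E$, if $\mu>0$ then $\rho(Z_k)>1$ for all $k\in[n,N]$, and if $\mu<0$ then $\rho(Z_k)<0$ for some such $k$. So $W_N=W_n\one\{\mu>0\}$ outside $E$. With $\Theta=1+\max_{k\le N}|Z_k|/\sqrt n+|Y_t|$, it follows that
\[
\big|W_NF(Z_N/\sqrt n)-W'F(Y_t)\one\{\mu>0\}\big|\le C\Theta^p\big(|W_n-W'|+\delta^aW'+W'\one_E\big).
\]
The first term is bounded by \eqref{abs}. Lemma \ref{cmom} for $\omega$ and for $\omega^{(1)}$, the bound \eqref{abs}, and the independence of $\beta$ and $W'$ give $\E(W'\Theta^s)\le C\Pi_nn^{-p/2}$. This controls the second term. For the third, combine it with \eqref{bad} in
\[
\E(W'\Theta^p;E)\le\E(W'\Theta^s)^{p/s}\,\E(W';E)^{1-p/s}.\qedhere
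\]
\end{proof}

\begin{proposition}\label{soft}
The limit $V(x)=\lim a_n$ exists, $\sup_n\Pi_n\le C(1+|x|)^p$, and $V(x)=\E(A)u(x)+o(|x|^p)$ as $|x|\to\infty$. For bounded continuous $F$,
\[
\lim_{n\to\infty}n^{p/2}\,\E\big(W_nF(Z_n/\sqrt n)\big)=V(x)\nu(F).
\]
\end{proposition}

\begin{proof}
\emph{Boundedness.} Apply Lemma \ref{step} to a multiple of $u$. Since $P_tu=u$,
\begin{equation}\label{cauchy}
|a_N-a_n|\le C\Pi_nn^{-\kappa}\qquad(n\ge|x|^2,\ 2n\le N\le4n).
\end{equation}
Next take $F=1$ and $n=\lfloor N/L\rfloor$. By Lemma \ref{BM}(2), $P_t1(z)\le Ct^{-p/2}u(z)+(|z|/\sqrt t)^s$ for all $z$. With Lemma \ref{cmom}, this gives
\[
N^{p/2}\pi_N\le Ca_n+\big(CL^{(p-s)/2}+C_Ln^{-\kappa}\big)\Pi_n ,
\]
where $C$ does not depend on $L$. Choose $L$, and then $n_*$, so that the bracket is at most $1/2$ for $n\ge n_*$. Put $n_0=\max(n_*,\lceil|x|^2\rceil)$ and $b_N=n_0^{p/2}+\max_{k\le N}a_k$. Using $\pi_N\le1$ for $N\le Ln_0$, we obtain $\Pi_N\le Cb_N+\Pi_N/2$ for all $N$. Hence $\Pi_N\le Cb_N$.

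Now \eqref{cauchy} gives $b_{2n}\le(1+Cn^{-\kappa})b_n$ for $n\ge2n_0$, while $b_{2n_0}\le Cn_0^{p/2}$ by Lemma \ref{mom}. So $b_N$ and $\Pi_N$ are bounded by $C(1+|x|)^p$. Any $N\ge2n$ is reached from $n$ by steps with ratios in $[2,4]$. Summing \eqref{cauchy} along these steps shows that $(a_n)$ converges, and that
\begin{equation}\label{rate}
|V(x)-a_n|\le C(1+|x|)^pn^{-\kappa}\qquad(n\ge n_0).
\end{equation}

\emph{The limit law.} It suffices to treat bounded Lipschitz $F$. Fix $L$, put $n=\lfloor N/L\rfloor$ and let $N\to\infty$. Lemma \ref{step} and Brownian scaling give
\[
N^{p/2}\E\big(W_NF(Z_N/\sqrt N)\big)=N^{p/2}\E\big(W_nP_{1-n/N}F(Z_n/\sqrt N)\big)+o(1).
\]
Let $\eta>0$. By Lemma \ref{BM}(3), $|P_tF(z)-\nu(F)u(z)|\le\eta u(z)+C_\eta|z|^s$ for all $z$, provided $t$ is close to $1$. For large $L$, Lemma \ref{cmom} then shows that the main term on the right differs from $\nu(F)a_n$ by at most $\eta a_n+C_\eta L^{(p-s)/2}\Pi_n$. Let $N\to\infty$, then $L\to\infty$, then $\eta\to0$.

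\emph{Large $x$.} Let $|x|\to\infty$ with $x/|x|\to y$, and put $n=\lceil|x|^2\rceil$. The path $Z_{\lfloor nt\rfloor}/\sqrt n$ converges in law to $y+\beta_t$. A cut at $\lfloor\sqrt n\rfloor$ shows that it is asymptotically independent of $A$. By Lemma \ref{BM}(4) and the uniform integrability given by Lemma \ref{mom}, we get $n^{-p/2}a_n\to\E(A)P_1u(y)=\E(A)u(y)$. Combine this with \eqref{rate}.
\end{proof}

\subsection{End of the proof}
If the memory is exact, take $\chi=\one_{(0,\infty)}$ and $V_A=V$. Otherwise, for $0<\eta\le1$, let $W_n^{x,\eta}$ and $V_\eta(x)$ correspond to $\chi(t)=\min(1,t^+/\eta)$. Then
\begin{equation}\label{sand}
W_n^{x,\eta}\le A\one\{\tau_x>n\}\le W_n^{x+\eta\be,\eta}.
\end{equation}
Since $\nu(K)V=\lim n^{p/2}\pi_n$, inequalities between the variables $W_n$ pass to the functions $V$. In particular these functions are non-decreasing along $\be$, and $V_\eta(x)$ increases as $\eta\downarrow0$ to a limit $V_A(x)$. Writing $V_\circ$ for $V_\eta$ with $\eta=1$, we have $V_\circ(x)\le V_A(x)\le V_\circ(x+\be)$. This gives the stated properties of $V_A$.

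By \eqref{sand},
\[
\limsup_{n\to\infty}n^{p/2}\,\E\big|A\one\{\tau_x>n\}-W_n^{x,\eta}\big|\le\nu(K)\big(V_A(x+\eta\be)-V_\eta(x)\big).
\]
For regular $x$ the right side tends to $0$ with $\eta$. This proves the second limit of the theorem. The first follows from it in the same way, using H\"older's inequality and Lemma \ref{cmom} for $W_n^{x+\be,1}$ to control the unbounded factor $u$.\qed

\section{Proof of Theorem \ref{local}}\label{plocal}

\subsection{Joining a forward and a backward piece}
Let $W_k$ and $V=V(x)$ be as in Proposition \ref{soft}. Assume $B\le 1$. For $z\in\R^d$ and a cut-off $\chi^*$, put
\[
W_k^*=B\,\chi^*\Big(\min_{1\le j\le k}\rho(z+S_j^*)\Big).
\]
Proposition \ref{soft} applies to $W^*$ and gives a limit $V^*$. Note that $S_j^*\circ T^n=S_{n-j}-S_n$. Let $g_t$ be the density of $\mathcal N(0,tI)$, and define
\begin{gather*}
\nu_t(y)=c_Kt^{-p-d/2}u(y)e^{-|y|^2/2t},\\
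Q(t_1,t_2)=\iint\nu_{t_1}(y)\,g_{1-t_1-t_2}(y-y')\,\nu_{t_2}(y')\,dy\,dy'.
\end{gather*}

\begin{proposition}\label{join}
Let $n_i/n\to t_i>0$ for $i=1,2$, with $t_1+t_2<1$. For every continuous compactly supported $\phi$ on $G$,
\[
\lim_{n\to\infty}n^{p+d/2}\,\E\big(W_{n_1}(W^*_{n_2}\circ T^n)\,\phi(S_n)\big)=VV^*Q(t_1,t_2)\int_G\phi\,d\lambda .
\]
\end{proposition}

\begin{proof}
\emph{Test functions.} If $G=\R^d$, it suffices to treat continuous integrable $\phi$ whose Fourier transform $\widehat\phi$ has compact support. Indeed, this class contains a strictly positive function and is stable under multiplication by characters, so L\'evy's continuity theorem then gives vague convergence. If $G$ is a lattice, $\phi$ has finite support. In both cases $\phi$ is bounded and Lipschitz on $G$, and
\[
\phi(g)=(2\pi)^{-d}\int_{\mathcal D}\widehat\phi(t)e^{it\cdot g}dt,\qquad\widehat\phi(0)=\int_G\phi\,d\lambda .
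\]
Here $\mathcal D$ is a large ball, or a fundamental parallelepiped of $G^\perp$, centred at $0$.

\emph{Replacement by blocks.} Since $\gamma>p+d/2$, we can choose $\ee>0$ so that $m=\lfloor n^{1-\ee}\rfloor$ satisfies
\begin{equation}\label{thr}
(n/m)\,m^{-\gamma}=o(n^{-p-d/2}).
\end{equation}
Let $N=\lfloor(n-n_1-n_2)/5m\rfloor$, which is of order $n/m$. Split $(0,n]$ into $I_0=(0,n_1]$, consecutive intervals $I_1,\dots,I_N$ of length $5m$, and a last interval $I_{N+1}\supset(n-n_2,n]$. Define versions $\omega^{\langle j\rangle}$ as follows. The sequence $\omega^{\langle j\rangle}$ agrees with $\omega$ on the $m$-neighbourhood of $I_j$. For $j=0$ it also agrees with $\omega$ to the left of this neighbourhood, and for $j=N+1$ to the right. All other innovations are fresh, independently for each $j$. Put
\[
\wt S=\sum_{j=0}^{N+1}\sum_{k\in I_j}X_k(\omega^{\langle j\rangle}),\qquad\wt W=W_{n_1}(\omega^{\langle0\rangle}),\qquad\wt W^*=W^*_{n_2}(T^n\omega^{\langle N+1\rangle}).
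\]
By Lemma \ref{cut}, \eqref{Wcut} and \eqref{thr}, substituting these variables changes the expectation by $o(n^{-p-d/2})$. Since $\wt S\in G$, we are left with
\begin{equation}\label{four}
\frac{n^{d/2}}{(2\pi)^d}\int_{\mathcal D}\widehat\phi(t)\Phi_n(t)\,dt,\qquad\text{where }\ \Phi_n(t)=n^p\,\E\big(\wt W\wt W^*e^{it\cdot\wt S}\big).
\end{equation}

\emph{Domination.} Consider the even indices $j\in[2,N-1]$, and let $N'\ge cn/m$ be their number. The innovations of $\omega$ in the middle fifth of such an $I_j$ occur only in $\omega^{\langle j\rangle}$. Integrate over these innovations first. Each $j$ yields a factor whose modulus is a function of $\omega^{\langle j\rangle}$ with mean $\psi_m(t)$. These $N'$ versions, together with $\omega^{\langle0\rangle}$ and $\omega^{\langle N+1\rangle}$, are independent. Hence
\[
|\Phi_n(t)|\le n^p\,\E W_{n_1}\,\E W_{n_2}^*\,\psi_m(t)^{N'}\le C\exp\big(-c\min(n/m,\ n\operatorname{dist}(t,\Gamma)^2)\big),
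\]
by Proposition \ref{soft}, Lemma \ref{char} and \eqref{thr}.

The region $\operatorname{dist}(t,\Gamma)>m^{-1/2}$ is therefore negligible in \eqref{four}. As $\Gamma$ is discrete, the rest lies near the finitely many points $t_0$ of $\Gamma$ in the closure of $\mathcal D$. Among them only $0$ belongs to $G^\perp$. Near $t_0$ substitute $t=t_0+v/\sqrt n$. The integrand is dominated by $Ce^{-c|v|^2}$, so it remains to find its limit for fixed $v$.

\emph{The limit near a period.} Undo the replacement by blocks, and take $h,\zeta$ from Lemma \ref{period} for $t_0$, with $h=\zeta=1$ if $t_0=0$. Then
\[
\Phi_n(t_0+v/\sqrt n)=\zeta^nn^p\,\E\Big(hW_{n_1}\cdot\big((\bar hW^*_{n_2})\circ T^n\big)\,e^{iv\cdot S_n/\sqrt n}\Big)+o(1).
\]
Let $Y$ be the sum of the increments on $(n_1,n_1+2m]$ and on $(n-n_2-2m,n-n_2]$. Deleting $Y$ from $S_n$ costs at most
\[
Cn^p\,\E\Big(W_{\lfloor n_1/2\rfloor}\,(W^*_{\lfloor n_2/2\rfloor}\circ T^n)\,\big(1\wedge|Y|/\sqrt n\big)\Big)\le C\sqrt{m/n}+Cn^{p-\gamma}=o(1),
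\]
as one sees by cutting at $\lfloor3n_1/4\rfloor$ and $n-\lfloor3n_2/4\rfloor$. After this deletion, cut at $n_1+m$ and $n-n_2-m$. By Lemmas \ref{cut} and \ref{period} and by \eqref{Wcut}, the expectation factorises with error $O(m^{-\gamma})=o(n^{-p})$. The central limit theorem for the middle factor gives
\begin{align*}
\Phi_n(t_0+v/\sqrt n)={}&\zeta^n\,e^{-(1-t_1-t_2)|v|^2/2}\cdot n^{p/2}\E\big(hW_{n_1}e^{iv\cdot S_{n_1}/\sqrt n}\big)\\
&\qquad\times n^{p/2}\E\big(\bar hW^*_{n_2}e^{-iv\cdot S^*_{n_2}/\sqrt n}\big)+o(1).
\end{align*}
If $t_0\ne0$, the first expectation vanishes, because $\E(h\mid\cX)=0$ and its other factors are $\cX$-measurable. If $t_0=0$, Proposition \ref{soft} gives the limit
\[
VV^*e^{-(1-t_1-t_2)|v|^2/2}\int e^{iv\cdot y}\nu_{t_1}(y)\,dy\int e^{-iv\cdot y'}\nu_{t_2}(y')\,dy'.
\]
Its integral in $v$ is $(2\pi)^dVV^*Q(t_1,t_2)$.
\end{proof}

\subsection{End of the proof}
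Take $n_1=\lfloor n/2\rfloor$, $n_2=n-1-n_1$ and $k=\lfloor(1/2-\delta)n\rfloor$. Write $\widehat W_j=W_j^*\circ T^n$. Since $W_k\ge W_{n_1}$ and $\widehat W_k\ge\widehat W_{n_2}$ for large $n$,
\[
W_{n_1}\widehat W_k+W_k\widehat W_{n_2}-W_k\widehat W_k\le W_{n_1}\widehat W_{n_2}\le W_k\widehat W_k .
\]
Proposition \ref{join} applies to every term in these two bounds. As $(t_1,t_2)\to(1/2,1/2)$, we have $Q(t_1,t_2)\to\int\nu_{1/2}(y)^2dy=c_K$. Letting $\delta\to0$, we obtain for $\phi\ge0$
\begin{equation}\label{full}
\lim_{n\to\infty}n^{p+d/2}\,\E\big(W_{n_1}\widehat W_{n_2}\phi(S_n)\big)=c_KVV^*\int_G\phi\,d\lambda .
\end{equation}
Now
\[
\{\tau_x\ge n\}=\{\tau_x>n_1\}\cap\big\{\rho(Z_n+S_j^*\circ T^n)>0\text{ for }1\le j\le n_2\big\}.
\]
If $G$ is a lattice, take $\phi=\one_{\{g\}}$, $z=x+g$, and both cut-offs equal to $\one_{(0,\infty)}$. Then \eqref{full} is the assertion of the theorem.

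Let $G=\R^d$, and let $\varphi\ge0$ be supported within distance $\delta$ of a point $z_0$. When $\varphi(Z_n)\ne0$, the backward condition above is implied by the same condition started at $z_0-C_\rho\delta\be$. It implies the one started at $z_0+C_\rho\delta\be$. Apply \eqref{sand} to the forward and backward pieces, use \eqref{full}, and let $\eta\to0$. If the memory is exact, use the cut-off $\one_{(0,\infty)}$ directly. Since $x$ is regular, all limit points of the sequence in the theorem lie between the two numbers
\[
c_KV_A(x)\,V_B^*(z_0\pm2C_\rho\delta\be)\int\varphi(z)\,dz .
\]
By comparison of the variables $W^*$, we have $V_B^*(z')\le V_B^*(z+C_\rho|z-z'|\be)$. Hence the limit points also lie between the two numbers
\[
c_KV_A(x)\int\varphi(z)V_B^*(z\pm3C_\rho\delta\be)\,dz .
\]
A partition of unity extends these bounds to every $\varphi\ge0$. Let $\delta\to0$ and use the continuity of translations in $L^1_{\rm loc}$. The statement for $\tau_x>n$ follows because $\partial K$ has Lebesgue measure zero.\qed

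\begin{proof}[Proof of Corollary \ref{exit}]
For $n\ge2$, $\{\tau_x=n\}=\{\tau_x\ge n,\ -\|f\|_\infty\le Z_n\le0\}$. By Theorem \ref{local}, $n^{3/2}\E(A;\tau_x=n)$ has a limit $l$. Summing over $n$ gives $\sqrt n\,\E(A;\tau_x>n)\to2l$. By Theorem \ref{tail}, $2l=\sqrt{2/\pi}\,V_A(x)$.
\end{proof}

\section{Proof of Theorems \ref{sharp} and \ref{models}}\label{pex}

\subsection{Proof of Theorem \ref{sharp}}
Let $\omega_j=(\eta_j,R_j)$ have independent components. The vector $\eta_j$ is uniform on a centred ellipsoid, and $R_j\ge0$ is an integer with $\PP(R_j\ge n)=n^{-\gamma-1}/2$ for $n\ge1$. Put $\sigma_k=1$ if $j<k\le j+R_j$ for some $j$, and $\sigma_k=0$ otherwise. Then $\bar\sigma=\E\sigma_0\in(0,1)$. The event
\[
E_n=\{j+R_j\ge n\text{ for some }j\le0\}
\]
has probability of order $n^{-\gamma}$, and on it $\sigma_1=\dots=\sigma_n=1$. The two examples are
\[
\text{(1)}\quad X_k=(1-\sigma_k)\eta_k,\qquad\qquad\text{(2)}\quad X_k=\eta_k+b(\sigma_k-\bar\sigma)\be .
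\]

Resampling outside $(-m,2m]$ alters $X_1,\dots,X_m$ only if $j+R_j\ge1$ for some $j\le-m$ in one of the two sequences. So the memory is exact and $O(m^{-\gamma})$. With $b>0$ small, the ellipsoid can be chosen so that $\Sigma=I$.

Let $t\ne0$. Conditioning on $(R_j)$ shows that $\E(g_1e^{it\cdot S_n}\,g_2\circ T^n)\to0$ for bounded $g_1,g_2$ depending on finitely many innovations. By density this holds for all $g_1,g_2\in L^2$, which gives \ref{M2}.

In example (1), the walk does not move up to time $n$ on $E_n$. This proves the lower bound. For $\gamma\le p+d/2$, it is incompatible with convergence to a locally finite measure without atoms.

In example (2), fix a small $\delta>0$ and consider the event
\[
E'_\ell=\Big\{\sum_{\ell<j\le k}(\sigma_j-\bar\sigma)\ge-\delta\ell\ \text{ for all }\ell\le k\le\ell^2\Big\}.
\]
By Lemma \ref{gauss}, its probability is bounded below for large $\ell$. Both $E_\ell$ and $E'_\ell$ are increasing in $(R_j)$, so Harris's inequality gives $\PP(E_\ell\cap E'_\ell)\ge c\ell^{-\gamma}$. The independent event
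\[
\big\{|\eta_1+\dots+\eta_k|\le\delta\min(y+k,\ell)\ \text{ for all }k\le\ell^2\big\}
\]
has probability bounded below for large $y$ and $\ell$, by the law of large numbers and Donsker's theorem. On the intersection of the three events, $\rho(y\be+S_k)>0$ for all $k\le\ell^2$, provided $\delta$ is small. Hence $\PP(\tau_{y\be}>\ell^2)\ge c\ell^{-\gamma}$.\qed

\subsection{Proof of Theorem \ref{models}}
(1) Let the innovations be random maps of the state space. The values of a map at different states are independent and follow the transition laws from those states. Realise the stationary chain as $\xi_k=\omega_k(\xi_{k-1})$. Run a second chain with the same maps, started at time $-m$ from the distinguished state $o$. The two chains move independently until they meet, and coincide afterwards.

We use Lindvall's theorem \cite{Li}: for two independent aperiodic renewal processes with the same step law, if the steps and the delays have moments of order $\gamma\geq 1$, then so has the first common renewal. The stationary hitting time of $o$ has a moment of order $\gamma$. So the chains have met by time $0$, except with probability $O(m^{-\gamma})$.

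It follows that $\xi_0$ is a function of $(\omega_i)_{i\le0}$. Moreover, two versions agreeing on $(-m,2m]$ give the same chain on $(-m/2,2m]$, except with probability $O(m^{-\gamma})$. All the assertions follow.

(2) We use the representation of Cuny, Dedecker, Korepanov and Merlev\`ede \cite[Sections 2 and 4]{CDKM1}, \cite[Section 2]{CDKM2}. The map is a factor of a suspension over a Bernoulli shift whose letters $w$ are finite words in the cells of the base. The roof $r(w)$ is the sum of the return times along $w$. Every word has positive probability, and $\PP(r(w)>n)=O(n^{-\gamma_0-1})$. The factor map is Lipschitz for a metric $\vartheta^{\,j}$ with $\vartheta<1$, where $j$ is the number of letters on each side of the present on which two trajectories agree.

The current letter and level form an irreducible aperiodic chain $\xi_k=(w,l)$. Its return times are geometric sums of roof values, so they have moments of every order less than $\gamma_0+1$. Part (1) therefore applies. This settles observables constant on cells, which are functions of $\xi_0$.

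Suppose that an interval of length $\lfloor m/2\rfloor$ contains fewer than $\log^2m$ visits to level $0$. Then the stationary delay, or one of the next $\lceil\log^2m\rceil$ roof values, exceeds $cm/\log^2m$. This has probability $O(m^{-\gamma})$. So, outside an event of probability $O(m^{-\gamma})$, two versions agreeing on $(-m,2m]$ give the same chain on $(-m/2,2m]$, with at least $\log^2m$ such visits on each side of $(0,m]$. For a H\"older observable we then have $D_{(0,m]}\le Cme^{-c\log^2m}$. The same argument shows that non-negative H\"older functions are weights.\qed

\section{Appendix}\label{app}

\begin{lemma}\label{BM}
Under \ref{M3} there is $a\in(0,1]$ such that the following hold.
\begin{enumerate}
\item $|u(z)-u(z')|\le C|z-z'|^a(1+|z|+|z'|)^p$, and $P_tu=u$.
\item $P_t1(z)\le Ct^{-p/2}u(z)$ for $|z|\le\sqrt t$.
\item For bounded continuous $F$, $P_tF(z)/u(z)\to\nu(F)$ as $t\to1$ and $z\to0$ in $K$.
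\item $\PP(|\min_{v\le t}\rho(z+\beta_v)|\le\delta)\le C\delta^a$ for all $z\in\R^d$, $t\ge1$ and $\delta>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from boundary H\"older regularity in Lipschitz domains, homogeneity and optional stopping.

For (2) and (3) we use two known facts on the Dirichlet heat kernel $k_t$ of a Lipschitz cone. First, $k_1(z,y)\le Cu(z)e^{-|y|^2/C}$ for $|z|\le1$ \cite{Va,GS}. Second, $k_1(z,y)/u(z)\to\mathrm{const}\cdot u(y)e^{-|y|^2/2}$ as $z\to0$ in $K$; see \cite{BS} and \cite[Lemma 18]{DW}. The identity $P_1u=u$ forces the constant to be $c_K$. Scaling and dominated convergence give (2) and (3).

For (4), suppose first that the minimum is attained on $[1/2,t]$. The minimum over this interval is the sum of $\beta_{1/2}\cdot\be$ and an independent variable. So it lies in $[-\delta,\delta]$ with probability at most $C\delta$.

Otherwise the path reaches a point $y$ with $\rho(y)\le\delta$ by time $1/2$, and then keeps $\rho\ge-\delta$ for a further time $1/2$. By \ref{M3}, the set $\{\rho<-\delta\}$ contains a translate, with apex $y-3\delta\be$, of a fixed circular cone. Brownian motion started at $y$ avoids this cone for time $1/2$ with probability at most $C\delta^a$, after decreasing $a$. The strong Markov property completes the proof.
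\end{proof}

\end{document}
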